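# Mean lifetime of a thermal false vacuum and its fluctuations at all temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Krylov-Fock lifetime of a metastable thermal vacuum has been estimated by keeping two levels and assuming that each decays exponentially. We solve this problem for a particle on a half-line, with all levels and with the exact dynamics. For any barrier, the interference between levels is constructive, and the lifetime is bounded by the thermal purity times the mean time spent in the well at half the temperature. At high temperature the lifetime is $(\hbar/k_BT)\ln T$ to leading order, whatever the barrier, and one third of it is due to interference. For an opaque barrier we obtain the mean lifetime and its fluctuation with an exponentially small relative error, uniformly over the whole temperature axis. In the thin-wall bubble model the thermal suppression is given by a partition function built from the zeros of the Airy function.

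## I. Introductory remarks

A false vacuum in the early universe is not prepared in a single quantum state. Its excited levels are populated too, and each has its own way out, through the barrier or over it. Maziashvili [1] proposed to describe this situation by applying the Krylov-Fock survival probability [2] to the thermal vacuum of thermo-field dynamics [3]. He found that tunneling and barrier hopping interfere. His formula for the lifetime keeps two levels, assumes exponential decay for both, and is meant for low temperature.

Three questions remained open there. How is an average over amplitudes related to the Boltzmann average of an observable? Does the lifetime ever become independent of tunneling as the temperature grows? How large are the interference and the fluctuations when all levels are kept? We answer all three.

Several ingredients are known. The time integral of the survival probability was proposed as a lifetime by Fleming [4], and lower bounds on it for a single state are given in [5–7]. The Breit-Wigner shape of a narrow resonance is classical [8]. For a closed system, the survival probability of the thermal vacuum is the spectral form factor, whose time average is the purity [9]. Trapped states are expanded in resonances in [10, 11]. Cavalcanti and de Carvalho [12] noted that, without thermalization, the decay is eventually controlled by the lowest resonance. Recently Salasnich and Vianello [13] studied an isolated thermal well semiclassically, with the mean lifetime given by the sum $\sum p_j/\Gamma_j$ over quasibound levels.

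Our results are the exact relations (10)–(11), the high-temperature laws (14)–(17), and the uniform formulas (19)–(21). The first two uniform formulas determine the lifetime of Ref. [1] and its fluctuation. The third derives the sum used in [13] from the Schrödinger equation, with an error bound and with the contribution of the states above the barrier. We then turn to the thin-wall model. The longer estimates are proved in the Appendix.

## II. Krylov-Fock survival probability of the thermal vacuum

We set $\hbar=2m=k_B=1$ and $\beta=1/T$. Let $H=-\partial_x^2+\Phi(x)$ on $x>0$, with a hard wall at the origin. The potential is bounded, piecewise continuous and non-negative, and it vanishes for $x>b$.

The particle is initially confined to $0<x<a$, where $a\le b$. Let $H_a$ be the Hamiltonian with a second wall at $a$. We denote its levels by $E_1<E_2<\dots$ and its real normalized eigenfunctions, extended by zero, by $\phi_j$. One has $0\le E_j-\pi^2j^2/a^2\le\|\Phi\|_\infty$. The thermal vacuum is

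$$
\Psi_\beta=\sum_j\sqrt{p_j}\,\phi_j(x)\phi_j(\tilde x),\qquad p_j=\frac{\nu_j}{\mathcal Z},\quad \nu_j=e^{-\beta(E_j-E_1)},\quad \mathcal Z=\sum_j\nu_j. \tag{1}
$$

As in [1], $H$ acts on $x$ only, and no heat bath is present for $t>0$. With $A_{ij}(t)=\langle\phi_i|e^{-itH}|\phi_j\rangle$, the survival probability is $\omega(t)=|\sum_jp_jA_{jj}(t)|^2$. The mean lifetime, the second moment and the fluctuation are

$$
\tau_\beta=\int_0^\infty\omega\,dt,\qquad M_\beta=2\int_0^\infty t\,\omega\,dt,\qquad \delta\tau_\beta=(M_\beta-\tau_\beta^2)^{1/2}. \tag{2}
$$

These are the quantities of Ref. [1], whose boundary terms will be seen to vanish. Since $\omega$ need not be monotone, $-\dot\omega$ is in general a signed density. Nevertheless $0\le\omega\le1$ ensures $M_\beta\ge\tau_\beta^2$.

We shall compare $\tau_\beta$ with the Boltzmann average of the time spent in the well,

$$
\theta_\beta=\sum_jp_j\int_0^\infty dt\int_0^a dx\,|e^{-itH}\phi_j|^2=\sum_{i,j}p_j\int_0^\infty|A_{ij}|^2dt. \tag{3}
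$$

The spectrum of $H$ is simple and absolutely continuous, and it fills the half-line $E=k^2\ge0$ [14]. Let $u$ be a nonzero real solution of $Hu=Eu$ with $u(0)=0$. Let $f$ be the solution equal to $e^{ikx}$ for $x\ge b$, and put $F=fu'-f'u$. The eigenfunctions normalized to $\delta(E-E')$ are

$$
\psi_E=\sqrt{\frac k\pi}\,\frac{u}{|F|}=\frac{\operatorname{Im}(\bar Ff)}{\sqrt{\pi k}\,|F|}. \tag{4}
$$

Green's identity gives the energy distribution of each level:

$$
\rho_j(E)=\langle\phi_j|\psi_E\rangle^2=\frac{w_j\,\psi_E(a)^2}{(E-E_j)^2},\qquad w_j=\phi_j'(a)^2\le\frac{2E_j}{a}+2\|\Phi\|_\infty\sqrt{E_j}. \tag{5}
$$

The bound on $w_j$ follows by multiplying the equation for $\phi_j$ by $x\phi_j'$ and integrating. Below, scalar products and norms of functions of $x$ refer to the interval $(0,a)$. Define

$$
N_\beta(E)=\sum_j\nu_j\rho_j=\langle\psi_E|e^{-\beta(H_a-E_1)}|\psi_E\rangle,\qquad n(E)=N_0(E)=\|\psi_E\|^2, \tag{6}
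$$

and extend both by zero to $E<0$. Up to a factor $2\pi$, $n$ is Smith's dwell time [15]. Plancherel's theorem gives

$$
\mathcal Z^2\tau_\beta=\pi\int N_\beta^2\,dE,\qquad \mathcal Z\,\theta_\beta=\pi\int N_\beta\,n\,dE,\qquad \mathcal Z^2M_\beta=[N_\beta]^2. \tag{7}
$$

Here $[\,\cdot\,]$ is the seminorm

$$
[h]^2=\iint\frac{|h(E)-h(E')|^2}{(E-E')^2}\,dE\,dE'=\int_{-\infty}^\infty|t|\,|\hat h(t)|^2dt\le2\pi\|h\|_2\|h'\|_2, \tag{8}
$$

where $\hat h(t)=\int e^{-iEt}h\,dE$ and $\|\cdot\|_2$ is the norm in $L^2(dE)$.

## III. Interference and Boltzmann averaging

There is only one eigenfunction at each energy. Hence $A_{ij}$ is the Fourier transform of a real function whose square is $\rho_i\rho_j$, and

$$
I_{ij}\equiv\operatorname{Re}\int_0^\infty A_{ii}\bar A_{jj}\,dt=\pi\int\rho_i\rho_j\,dE=\int_0^\infty|A_{ij}|^2dt>0. \tag{9}
$$

The interference term between two levels therefore equals the mean time spent in one of them by a particle that starts in the other. In particular, it always lengthens the lifetime.

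Let $\mathcal P=\sum_jp_j^2$ be the purity. The Boltzmann weights at inverse temperature $2\beta$ are $p_j^2/\mathcal P$, so (3) gives $\mathcal P\theta_{2\beta}=\sum_{i,j}p_j^2I_{ij}$. Consequently

$$
\tau_\beta=\sum_{i,j}p_ip_jI_{ij}=\mathcal P\,\theta_{2\beta}-\sum_{i<j}(p_i-p_j)^2I_{ij}. \tag{10}
$$

This replaces the two-level formula of [1] for any barrier and any temperature. The zero-temperature lifetime is $\tau_\infty=I_{11}$, and all $I_{ij}$ are positive, so

$$
\frac{\tau_\infty}{\mathcal Z^2}\;\le\;\tau_\beta\;\le\;\mathcal P\,\theta_{2\beta}. \tag{11}
$$

The lower bound shows that heating can shorten the lifetime at most by the factor $\mathcal Z^{-2}$. The upper bound relates the average over amplitudes to an ordinary thermal average. We shall see that it becomes an equality both at high temperature and for opaque barriers.

## IV. High-temperature limit and fluctuations of the lifetime

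We first need $N_\beta$ at large energy. Put $\Lambda=C_0(1+\|\Phi\|_\infty)^4$, with $C_0$ sufficiently large. For $E\ge\Lambda$ and all $0\le\beta\le\infty$,

$$
N_\beta(E)=\frac{a}{2\pi k}\,e^{-\beta(E-E_1)}+O(k^{-3/2}),\qquad N_\beta'(E)=O(k^{-2}), \tag{12}
$$

where all constants, including $C_0$, depend only on $a$ and $b$.

To prove this, iterate the equation

$$
f(x)=e^{ikx}+\frac1k\int_x^b\sin k(x'-x)\,\Phi(x')f(x')\,dx'.
$$

It gives $f=e^{ikx}+O(|k|^{-1/2})$ on $[0,b]$ for $|\operatorname{Im}k|\le1$, and Cauchy's estimate then gives $\partial_kf=O(1)$. Taking $u'(0)=1$, so that $F=f(0)$, we find from (4)

$$
\sqrt{\pi k}\,\psi_E=\sin kx+O(k^{-1/2}),\qquad \partial_E\psi_E=O(k^{-3/2}).
$$

The second part of (12) follows from $|N_\beta'|\le2\|\psi_E\|\,\|\partial_E\psi_E\|$.

For the first part, let $y$ be $\sin kx$ times a smooth cutoff that falls from one to zero on $[a-1/k,a]$. Then $y$ is in the domain of $H_a$, and

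$$
\|y-\sqrt{\pi k}\,\psi_E\|=O(k^{-1/2}),\qquad \|(H_a-E)y\|=O(k^{3/2}),\qquad \|y\|^2=\tfrac a2+O(k^{-1}).
$$

By convexity, $|e^{-\beta(s-E_1)}-e^{-\beta(E-E_1)}|\le|s-E|/(E-E_1)$ for $s\ge E_1$. Thus $e^{-\beta(H_a-E_1)}y$ differs from $e^{-\beta(E-E_1)}y$ by $O(k^{-1/2})$ in norm, which proves (12).

At finite energies $u$ and $F$ are smooth in $k$. Moreover $F\ne0$ even at $k=0$, because $\Phi\ge0$ forces $f\ge1$ there. For a fixed potential we therefore have $N_\beta=O(k)$ and $N_\beta'=O(1/k)$ on $(0,\Lambda)$, uniformly in $\beta$.

Take a smooth partition of unity $\chi_l(E)=\chi(2^{-l}E)$, $l\in\mathbb Z$, with $\chi$ supported in $[1/2,2]$. The bounds above and (8) give

$$
[\chi_lN_\beta]=O(2^{l/2})\quad(l\to-\infty),\qquad [\chi_lN_\beta]=O(2^{-l/4})\quad(l\to+\infty). \tag{13}
$$

Hence all the quantities in (7) are finite for $\beta>0$. In addition, $|N_\beta'|\le2N_\beta^{1/2}\|\partial_E\psi_E\|$ is integrable. So $t^2\omega(t)\to0$, and the boundary terms of Ref. [1] vanish.

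Now let $\beta\to0$ for a fixed potential. Then $N_\beta\to n$ pointwise and $\mathcal Z=a/\sqrt{4\pi\beta}+O(1)$. Let $G_\beta$ be the leading term of (12) for $E>\Lambda$, and zero otherwise. The difference $N_\beta N_{\beta'}-G_\beta G_{\beta'}$ is $O((1+E)^{-5/4})$ uniformly in $\beta,\beta'$, so dominated convergence applies to it. The remaining part is an exponential integral:

$$
\pi\int G_\beta G_{\beta'}\,dE=-\frac{a^2}{4\pi}\big\{\gamma+\ln[(\beta+\beta')\Lambda]\big\}+o(1),
$$

where $\gamma$ is Euler's constant. Taking $\beta'=\beta$ and $\beta'=0$ in turn, we obtain

$$
\boxed{\;\tau_\beta=\beta\Big(\ln\frac{t_*}{2\beta}+o(1)\Big),\qquad \theta_\beta=a\sqrt{\frac{\beta}{4\pi}}\Big(\ln\frac{t_*}{\beta}+o(1)\Big),\;} \tag{14}
$$

with

$$
\ln t_*=-\gamma+\lim_{L\to\infty}\Big(\frac{4\pi^2}{a^2}\int_0^Ln^2\,dE-\ln L\Big). \tag{15}
$$

In ordinary units the leading term is $(\hbar/k_BT)\ln T$, with coefficient one. The mass, the size of the well and the barrier enter only through $t_*$. Equation (14) also gives $\tau_\beta=\mathcal P\theta_{2\beta}+o(\beta)$.

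To find the fluctuation, note that each piece $\chi_l(N_\beta-n)$ tends to zero in $L^2$ while its derivative stays bounded. By (8) and (13), $[N_\beta-n]\to0$ and $0<[n]<\infty$. Therefore

$$
\delta\tau_\beta=\frac{\sqrt{4\pi\beta}}{a}\,[n]\,\big(1+o(1)\big). \tag{16}
$$

The ratio $\delta\tau_\beta/\tau_\beta$ grows without bound, like $\sqrt T/\ln T$. The alternative definition considered in [1], $\tilde\tau=M_\beta/2\tau_\beta$, decreases only like $1/\ln T$. So the two definitions, which agree for exponential decay, differ here by an unbounded factor.

It remains to isolate the interference. Put $k_j=\sqrt{E_j}$, so that $\phi_j=\sqrt{2/a}\,\sin k_jx+o(1)$ for large $j$. For $k=k_j+z/a$ with $|z|\le z_0$ fixed,

$$
\rho_j=\frac{a}{2\pi k_j}\Big(\frac{\sin^2z}{z^2}+o(1)\Big).
$$

For $|z|>z_0$ and large $j$, Eq. (5) and $\psi_E(a)^2\le C/(1+k)$ give $\rho_j\le C/(k_jz_0^2)$. Since $\int\rho_j\,dE=1$, this region adds at most $C/(k_jz_0^2)$ to $I_{jj}$. Let $j\to\infty$ and then $z_0\to\infty$. Using $\int z^{-4}\sin^4z\,dz=2\pi/3$, we find $I_{jj}\sim a^2/(3\pi j)$.

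The diagonal terms of (10) thus add up to $\frac23\beta\ln(1/\beta)$ at leading order. Comparison with (14) yields, for every barrier,

$$
\lim_{\beta\to0}\frac{1}{\tau_\beta}\sum_{i\ne j}p_ip_jI_{ij}=\frac13. \tag{17}
$$

## V. Semiclassical approach

The high-temperature limit and the limit of an opaque barrier do not commute. We therefore look for a formula that is uniform in temperature.

Let $\Phi=\lambda^2V$ with $\lambda\to\infty$, where $V$ is fixed and piecewise $C^1$. We assume that for some $0\le x_0<a<b$:

- $V$ is non-increasing on $[0,x_0]$, non-decreasing on $[x_0,a]$, and non-increasing on $[a,b]$;
- $V$ is continuous at $x_0$ and at $a$, and $V(x_0)<V(a)$.

So $x_0$ is the bottom of the well and $a$ is at the top of the barrier. The rectangular barrier of [1] is included, with $a$ any point inside the barrier.

Fix $v$ with $V(x_0)<v<V(a)$, and let $\sum'$ run over the levels $E_j\le\lambda^2v$. In the manner of $R$-matrix theory [16], we introduce $m_-=u'(a)/u(a)$ and $m_+=f'(a)/f(a)$, and put

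$$
r_j=m_--\frac{w_j}{E-E_j},\qquad \Sigma_j=\frac{w_j}{r_j-m_+},\qquad \Gamma_j=2\operatorname{Im}\Sigma_j(E_j). \tag{18}
$$

The function $r_j$ is regular at $E_j$. The widths so defined have the usual tunneling exponent:

$$
\ln\Gamma_j=-B(E_j)+O(\ln\lambda),\qquad B(E)=2\int_{x_0}^b\kappa\,dx,\qquad \kappa=\sqrt{\max(\Phi-E,0)}.
$$

Our main result is the following. *There is a constant $c>0$ such that, for large $\lambda$ and uniformly in $0<\beta\le\infty$,*

$$
\boxed{\;\mathcal Z^2\tau_\beta={\sum_j}'\frac{\nu_j^2}{\Gamma_j}+\frac{a^2}{4\pi}\ln_+\frac{a^2}{\beta}+O\Big(\frac{e^{-c\lambda}}{\Gamma_1}\Big),\;} \tag{19}
$$

$$
\mathcal Z^2M_\beta=2{\sum_j}'\frac{\nu_j^2}{\Gamma_j^2}+O\Big(\frac{e^{-c\lambda}}{\Gamma_1^2}\Big), \tag{20}
$$

$$
\mathcal Z\,\theta_\beta={\sum_j}'\frac{\nu_j}{\Gamma_j}+\frac{a^2}{4\pi}\ln_+\frac{a^2}{\beta}+O\Big(\frac{e^{-c\lambda}}{\Gamma_1}\Big). \tag{21}
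$$

Here $\ln_+=\max(\ln,0)$. Since $\nu_1=1$, the relative errors are $O(e^{-c\lambda})$. The proof, including the estimate for $\Gamma_j$, is given in the Appendix. In (19) and (21), the sum describes tunneling and the logarithm describes barrier hopping.

Comparing these two equations, we see that the upper bound in (11) is saturated at every temperature:

$$
\tau_\beta=\mathcal P\,\theta_{2\beta}\,\big(1+O(e^{-c\lambda})\big). \tag{22}
$$

Next, (14) and (19) fix the constant under the logarithm:

$$
\ln\frac{t_*}{a^2}=\frac{4\pi}{a^2}{\sum_j}'\frac1{\Gamma_j}\,\big(1+O(e^{-c\lambda})\big). \tag{23}
$$

The lifetime thus does become independent of tunneling, but only when $\ln(a^2T)$ greatly exceeds the right side of (23). That temperature is doubly exponential in the tunneling action, and for an opaque barrier it is out of physical reach.

Finally, consider the tunneling regime $\Gamma_1\ln_+(a^2/\beta)\to0$. Equation (A7) gives $I_{jj}\ge(1-e^{-c\lambda})/\Gamma_j$. So the diagonal terms of (10) exhaust (19), and the interference is negligible. The Cauchy-Schwarz inequality, applied to (19) and (20), gives

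$$
\frac{\delta\tau_\beta^2}{\tau_\beta^2}\ge\frac{2-o(1)}{\mathcal P}-1. \tag{24}
$$

The equality $\delta\tau=\tau$ found in [1] for exponential decay is therefore the smallest fluctuation possible in this regime. Any appreciable thermal mixing increases it.

## VI. Field theory applications

In Ref. [1] the thin-wall Ansatz reduces the scalar field to a bubble radius $x$, with the Lagrangian

$$
L=\tfrac12\sigma x^2\dot x^2-\sigma x^2+\epsilon x^3.
$$

The thermal suppression of the lifetime was estimated there as $\beta/x_{top}=3\epsilon\beta/2\sigma$. We can now calculate it within this model.

In the variable $\xi=(x/x_c)^2$, where $x_c=\sigma/\epsilon$, the mass is constant. We quantize in $\xi$, with a hard wall at $\xi=0$:

$$
H=\frac{2}{\sigma x_c^4}\Big[-\partial_\xi^2+\lambda^2(\xi-\xi^{3/2})\Big],\qquad \lambda=\frac{\sigma^4}{\sqrt2\,\epsilon^3}.
$$

We level the potential off beyond an arbitrary fixed supercritical point $\xi=b>1$, and add a constant so that it vanishes there. Section V then applies with $x_0=0$ and $a=4/9$, and $\epsilon\to0$ is the semiclassical limit.

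Put $\xi=\lambda^{-2/3}s$. Measured from the bottom of the well, the potential becomes $s(1-\sqrt\xi)$, in units of $(2\sigma)^{1/3}$. It lies between $s/3$ and $s$, and it tends locally uniformly to $s$. By the min-max principle, the levels tend to $(2\sigma)^{1/3}\alpha_j$, where $-\alpha_j$ are the zeros of the Airy function. They are also bounded below by $3^{-2/3}$ times these values. Dominated convergence gives

$$
\mathcal Z\to\mathcal Z_{\rm Ai}=\sum_j\exp\big[-\beta(2\sigma)^{1/3}(\alpha_j-\alpha_1)\big].
$$

In the units of Section V, $E_2-E_1$ is of order $\lambda^{4/3}$, and $-B'(E)\ge c/\lambda$ for $E_1\le E\le\lambda^2v$. Hence $\Gamma_j/\Gamma_1\ge e^{c\lambda^{1/3}}$ for $j\ge2$, and only the first level contributes to the sums (19)–(21). As $\epsilon\to0$ at fixed $\sigma$ and $T$, we obtain

$$
\frac{\tau_\beta}{\tau_\infty}\to\frac1{\mathcal Z_{\rm Ai}^2},\qquad \frac{\theta_\beta}{\theta_\infty}\to\frac1{\mathcal Z_{\rm Ai}},\qquad \frac{\delta\tau_\beta^2}{\tau_\beta^2}\to2\mathcal Z_{\rm Ai}^2-1. \tag{25}
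$$

These limits do not depend on $b$, and the first one saturates the lower bound in (11). For $T\gg\sigma^{1/3}$, the asymptotics $\alpha_j\sim(3\pi j/2)^{2/3}$ gives $\mathcal Z_{\rm Ai}^{-2}\simeq8\pi\sigma/T^3$.

The suppression factor thus has a nonzero limit, whereas the estimate $3\epsilon\beta/2\sigma$ tends to zero. It comes from the population of subcritical bubbles, and the over-barrier states play no part in it.

Equation (25) is a statement about the reduced model with the quantization specified above. The lowest levels describe small bubbles, for which the thin-wall Ansatz is not a controlled approximation to the field theory.

## VII. Summary

1. For any barrier, the Krylov-Fock lifetime of the thermal vacuum is the positive quadratic form (10). It lies between $\tau_\infty/\mathcal Z^2$ and $\mathcal P\theta_{2\beta}$, and both bounds are attained asymptotically.

2. At high temperature it obeys the law (14), whose leading term is independent of the barrier. Interference supplies one third of it, and the relative fluctuation diverges like $\sqrt T/\ln T$.

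3. For opaque barriers, Eqs. (19)–(21) hold at all temperatures with exponentially small relative error. They place the crossover from tunneling to hopping at a doubly exponential temperature. A well in contact with a bath is a different problem, since the bath refills the short-lived levels [12, 13].

4. In the thin-wall model, the suppression factor at fixed temperature is $\mathcal Z_{\rm Ai}^{-2}$. We make no claim about the unreduced field theory.

## Appendix: Evaluating the integrals for an opaque barrier

We write $X\lesssim Y$ if $X\le\lambda^CY$ for large $\lambda$, with $C$ independent of $E$, $j$ and $\beta\in[0,\infty]$. We write $X\asymp Y$ if this holds in both directions. The constant $c>0$ may change from line to line.

Note that $\Lambda\lesssim1$, and that the number of levels below $4\Lambda$ is $\lesssim1$. We split $B=B_-+B_+$ into the integrals over $[x_0,a]$ and $[a,b]$.

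**1. Growth of solutions.** Let $0\le E\le4\Lambda$. For a solution $y$, put $\langle y\rangle_x=|y(x)|+|y'(x)|$. For $x,x'\in[0,b]$,

$$
\langle y\rangle_{x'}\lesssim\langle y\rangle_x\exp\Big|\int_x^{x'}\kappa\Big|. \tag{A1}
$$

Indeed, let $q^2=1+|\Phi-E|$ and $P=q^2|y|^2+|y'|^2$. The equation gives $|d\ln P|\le(1+2\kappa)dx+|d\ln q^2|$. The total variation of $\ln q^2$ is $O(\ln\lambda)$, because $q$ has a bounded number of monotone pieces.

By variation of constants, $\langle\partial_Ey\rangle_{x'}$ obeys the same bound if the data at $x$ do not depend on $E$. Likewise, $\langle f\rangle_x+\langle\partial_kf\rangle_x\lesssim\exp\int_x^b\kappa$.

Suppose now that $y$ is real, that $\Phi\ge E$ between $x$ and $x'$, and that $(x'-x)y(x)y'(x)\ge0$. Then

$$
\langle y\rangle_{x'}\gtrsim\langle y\rangle_x\exp\Big|\int_x^{x'}\kappa\Big|. \tag{A2}
$$

To see this, take $x'>x$ and $y,y'\ge0$. These signs persist, and $K=y'+(1+\kappa)y$ satisfies $d\ln K\ge(\kappa-1)dx-|d\ln(1+\kappa)|$.

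We shall also use $\langle y\rangle_x\lesssim\|y\|$ on $[0,a]$, which follows from $|y''|\lesssim|y|$.

**2. The well.** Let $\tilde u$ be the real solution vanishing at $a$. Normalize $u$ and $\tilde u$ so that their Cauchy data at $x_0$ are unit vectors. On its way to $x_0$, each starts from a zero and crosses the forbidden region first. By (A2), each attains the largest growth allowed by (A1). Hence

$$
\langle u\rangle_x+\langle\partial_Eu\rangle_x\lesssim1\ \text{ on }[0,x_0],\qquad
\langle\tilde u\rangle_x+\langle\partial_E\tilde u\rangle_x\lesssim1\ \text{ on }[x_0,a], \tag{A3}
$$

and $|\tilde u'(a)|\asymp e^{-B_-/2}$.

An eigenfunction of $H_a$ is obtained by joining $u$ to $\pm\tilde u$ at $x_0$, and its norm is $\asymp1$. Suppose two levels were closer than $\lambda^{-C}$, with $C$ large. By (A3) the two signs would agree and the two eigenfunctions would be nearly equal, contradicting orthogonality. So, below $4\Lambda$,

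$$
|E_i-E_j|\gtrsim1\quad(i\ne j),\qquad w_j\asymp e^{-B_-(E_j)}. \tag{A4}
$$

**3. The exterior.** Let $0\le E\le\lambda^2v+2$. Then $\kappa\ge c\lambda$ in a fixed neighborhood of $a$, so $B_\pm\ge c\lambda$. We claim that

$$
|f(a)|\asymp e^{B_+/2},\qquad |m_+|+|\partial_km_+|+\Big|\frac{\partial_kf(a)}{f(a)}\Big|\lesssim1,\qquad \operatorname{Re}m_+\le-\frac1{4b}. \tag{A5}
$$

Let $[a,x_1]$ be the forbidden part of $[a,b]$. By (A1), $\langle f\rangle_{x_1}\lesssim1$. The real solution $\operatorname{Im}(\overline{f(a)}f)$ vanishes at $a$ with slope $k$. So (A2) gives $ke^{B_+/2}\lesssim|f(a)|$, which is the required lower bound when $k\ge\lambda^{-C}$.

At $k=0$, apply (A2) leftwards from $b$, and use $|f'(a)|=\int_a^b\Phi f\,dx\lesssim f(a)$. The bound on $\partial_kf$ extends the result to $k\le\lambda^{-C}$, for $C$ large.

The upper bound on $|f(a)|$ and the second claim now follow from step 1. For the third claim, $|f|^2$ is convex on $[a,x_1]$, so

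$$
2\operatorname{Re}m_+\le\frac{|f(x_1)|^2/|f(a)|^2-1}{x_1-a}\le-\frac1{2b}.
$$

**4. Low energies.** Choose $d=e^{-\eta\lambda}$, with $\eta>0$ so small that $w_j\le d^4$ for all $E_j\le\lambda^2v+2$. For these levels we call $|E-E_j|<d$ the $j$-th window. The windows are disjoint by (A4). Choose $E_*\in[\lambda^2v,\lambda^2v+1]$ outside all of them, and let $E\le E_*$.

Green's identity, Parseval's identity and (4) give

$$
-\partial_Em_-=\frac{\|u\|^2}{u(a)^2}=\sum_i\frac{w_i}{(E-E_i)^2},\qquad g\equiv\psi_E(a)^2=\frac{k}{\pi|f(a)|^2|m_--m_+|^2}.
$$

By (5), $N_\beta=gS$ with $S=\sum_i\nu_iw_i/(E-E_i)^2$. Outside the windows, $S+|S'|\lesssim1$; for the levels above $\lambda^2v+2$ we use the bound on $w_i$ in (5). Inside the $j$-th window, the same estimate holds when the term $i=j$ is omitted.

Outside the windows, the case $\beta=0$ gives $\langle u\rangle_x\lesssim\|u\|\lesssim|u(a)|$. Hence $|m_-|\lesssim1$. Moreover $m_-\ge0$, since otherwise (A2) would make $u$ grow exponentially to the left of $a$. By (A5), $|m_--m_+|\ge1/4b$. Therefore

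$$
N_\beta\lesssim k,\qquad |N_\beta'|\lesssim1/k\qquad\text{outside the windows}. \tag{A6}
$$

At the edge of the $j$-th window we have $-d^3\le r_j\lesssim1$, and inside it $|r_j'|\lesssim1$. So $|r_j-m_+|\asymp1$ throughout the window. Write $\Sigma_j=X+iY$. Using $\operatorname{Im}m_+=k/|f(a)|^2$ with (A4) and (A5), we find

$$
|\Sigma_j|+|\Sigma_j'|\lesssim w_j,\qquad Y\asymp e^{-B(E_j)},\qquad |Y'|\lesssim Y.
$$

This proves the estimate for $\Gamma_j$. It also gives $\Gamma_1\lesssim\Gamma_j\lesssim w_j$.

Equation (5) can be written exactly as $\rho_j=Y/(\pi|\zeta|^2)$, where $\zeta=E-E_j+\Sigma_j$. The real part of $\zeta$ has one zero $\bar E_j$ in the window, and $|\bar E_j-E_j|\lesssim w_j$. Put

$$
\zeta_0=E-\bar E_j+\tfrac i2\Gamma_j,\qquad D=|\zeta_0|,\qquad L_j=\frac{\Gamma_j}{2\pi D^2}.
$$

Then $|\zeta'-1|+|\zeta/\zeta_0-1|\lesssim w_j$ and $|2Y/\Gamma_j-1|\lesssim d$. Comparing $\rho_j$ with $L_j$, and then their logarithmic derivatives, we obtain

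$$
|\rho_j-L_j|+D\,|\rho_j'-L_j'|\lesssim d\,L_j. \tag{A7}
$$

Since $g=\rho_j(E-E_j)^2/w_j$ and $|E-E_j|\lesssim D+w_j$, we also have $g+D|g'|\lesssim1+dL_j$. This bounds the contribution of the other levels. In the $j$-th window, therefore,

$$
|N_\beta-\nu_jL_j|+D\,|N_\beta'-\nu_jL_j'|\lesssim1+d\,L_j. \tag{A8}
$$

Integrating over the window, the squared norm of $N_\beta-\nu_jL_j$ is $\lesssim d^2/\Gamma_1$, and that of its derivative is $\lesssim d^2/\Gamma_1^3$. Outside its own window, $L_j$ and $L_j'$ have norms $\lesssim1$.

**5. Intermediate energies.** Let $E_*\le E\le4\Lambda$, so that $B(E)\le B_*\equiv B(E_*)$. A trial function concentrated near $x_0$ shows that $E_1/\lambda^2\to V(x_0)$. Hence $e^{B_*}\le e^{-c\lambda}/\Gamma_1$.

Step 1 bounds $\langle f\rangle_x$ and $\langle\partial_Ef\rangle_x$ by $\lambda^Ce^{B_*/2}$ on $[x_0,b]$. Evaluating $ku=\operatorname{Im}(\bar Ff)$ and the Wronskian $F$ at $x_0$, we get

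$$
|F|\gtrsim e^{-B_*/2},\qquad |\partial_EF|\lesssim e^{B_*/2}.
$$

Now use the first form of (4) on $[0,x_0]$ and the second on $[x_0,a]$. This gives $n\lesssim e^{B_*}$. Also $\|\partial_Eu\|\lesssim e^{B_*/2}\|u\|$, so $\|\partial_E\psi_E\|\lesssim e^{B_*}\|\psi_E\|$ and $|N_\beta'|\lesssim e^{B_*}n$.

Since $\Phi\ge0$, the heat kernel of $H$ is bounded by the free one. Thus

$$
\int_0^{4\Lambda}n\,dE\le e\int_0^ae^{-H/4\Lambda}(x,x)\,dx\lesssim1.
$$

Together with $N_\beta\le n$, these bounds yield

$$
\int_{E_*}^{4\Lambda}N_\beta^2\,dE\lesssim e^{B_*},\qquad \int_{E_*}^{4\Lambda}N_\beta'^{\,2}\,dE\lesssim e^{3B_*}. \tag{A9}
$$

**6. Collecting the terms.** Let $\chi_*$ be the sum of those $\chi_l$ whose supports meet $[\pi^2/2a^2,\Lambda]$. It equals one on all windows and vanishes above $4\Lambda$. Put

$$
R=\chi_*N_\beta-\sum_{E_j<E_*}\nu_jL_j.
$$

Equations (A6), (A8) and (A9), together with (8), give

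$$
\|R\|_2^2\le\frac{e^{-c\lambda}}{\Gamma_1},\qquad \|R'\|_2^2\le\frac{e^{-c\lambda}}{\Gamma_1^3},\qquad [R]\le\frac{e^{-c\lambda}}{\Gamma_1}. \tag{A10}
$$

The remaining dyadic pieces of $N_\beta$ are controlled by (A6) near the threshold and by (12) above $\Lambda$. As in (13), their total seminorm is $\lesssim1$. The threshold pieces also have $L^2$ norm $\lesssim1$.

The Fourier transform of $L_j$ is $\exp(-i\bar E_jt-\Gamma_j|t|/2)$. Hence $\pi\int L_j^2\,dE=1/\Gamma_j$ and $[L_j]^2=2/\Gamma_j^2$. The cross terms in both quadratic forms are $\lesssim1$, by the spacing bound (A4). Levels between $\lambda^2v$ and $E_*$ can be absorbed in the errors, since their $1/\Gamma_j$ are exponentially smaller than $1/\Gamma_1$. With (7) and (A10), this proves (20).

The same estimates give, for $\beta'=\beta$ or $\beta'=0$,

$$
\pi\int_0^\Lambda N_\beta N_{\beta'}\,dE={\sum_j}'\frac{\nu_j(\beta)\nu_j(\beta')}{\Gamma_j}+O\Big(\frac{e^{-c\lambda}}{\Gamma_1}\Big).
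$$

Above $\Lambda$ we use (12), whose constants do not depend on $\lambda$. Since $\Lambda\ge2E_1$,

$$
\pi\int_\Lambda^\infty N_\beta N_{\beta'}\,dE=\frac{a^2}{4\pi}\int_\Lambda^\infty e^{-(\beta+\beta')(E-E_1)}\frac{dE}{E}+O(1)=\frac{a^2}{4\pi}\ln_+\frac{a^2}{\beta}+O(\ln\lambda).
$$

Adding the last two equations and using (7) proves (19) and (21).
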